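\documentclass{amsart}

\usepackage[margin=30truemm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\Mod}{\mathrm{Mod}}

\title{Non-ribbon 2-plat surface-knots and 2-knots of plat index two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A surface-link is 2-plat if it is the plat closure of a 2-dimensional 4-braid.
Yasuda classified the oriented 2-plat 2-knots, all of which are ribbon.
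We classify, up to smooth isotopy, the non-ribbon oriented 2-plat surface-links of every genus.
They exist precisely in genus at least two.
They are determined by the genus, an odd integer $d$, and a non-zero element of $\Z/d$ up to multiplication by squares of units.

We also extend Yasuda's classification to all 2-knots of plat index two, for which the boundary braid need not be trivial.
The additional 2-knots are exactly the 2-twist spins of 2-bridge 1-knots.
\end{abstract}

\section{Introduction}

The 1-knots that are plat closures of 4-braids are the 2-bridge 1-knots $K(p,q)$, where $p>0$ is odd and $q$ is prime to $p$.
By Schubert's theorem \cite{Schubert}, $K(p,q)$ is determined by $p$ and $q^{\pm1} \bmod p$.

A \textit{surface-link} is a closed surface smoothly embedded in $\R^4$ or $S^4$.
It is a \textit{surface-knot} if it is connected, and a \textit{2-knot} if it is a sphere.
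Oriented surface-links are \textit{equivalent} if a smooth ambient isotopy carries one to the other, respecting orientations.

Yasuda \cite{Yasuda21} defined the plat closure of a braided surface of degree $2n$ whose boundary braid lies in Hilden's subgroup, and showed that every surface-link arises in this way.
The least such $n$ is the \textit{plat index}.
A surface-link is \textit{$n$-plat} if the boundary braid can be taken to be trivial, so that the braided surface is a 2-dimensional $2n$-braid.

In \cite[Theorems 1.1 and 1.6]{Yasuda25}, he proved that the oriented 2-plat 2-knots form a family $F(p,q)$ of ribbon 2-knots, classified by $p$ and $q \bmod p$.
Nozaki \cite{Nozaki} then showed that the non-trivial ones are not fibered.
Yasuda's theorem assumes that the genus is zero and that the boundary braid is trivial.
In this paper we remove the first assumption for non-ribbon surface-links, and the second assumption for 2-knots.

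\subsection{Main results}
Let $\tau^2K$ be the 2-twist spin of a 1-knot $K$.
The knot quandle of $\tau^2K(p,q)$ is the dihedral quandle $R_p$, namely $\Z/p$ with $m*n=2n-m$.

Let $g\geq2$, let $d\geq1$ be odd, and let $k\in\Z/d$.
Choose a positive odd multiple $p$ of $d$ with $p/d\equiv k \pmod d$.
We define $N(g,d,k)$ by attaching $g$ oriented 1-handles to $\tau^2K(p,1)$: one joins the elements $0$ and $d$ of $R_p$, and the others are trivial.
This surface-knot has genus $g$ and knot quandle $R_d$.
It does not depend on $p$ (Proposition~\ref{prop:marked}).

\begin{theorem}\label{thm:normal}
Every oriented 2-plat surface-link is equivalent either to the plat closure of a ribbon 2-dimensional 4-braid, or to some $N(g,d,k)$ with $g\geq2$ and $k\neq0$.
The same holds for oriented surface-knots of plat index two and genus at least two.
Conversely, every $N(g,d,k)$ is 2-plat.
\end{theorem}

\begin{theorem}\label{thm:class}
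The surface-knot $N(g,d,k)$ is ribbon if and only if $k=0$.
Moreover, the following are equivalent:
\begin{enumerate}
\item $N(g,d,k)$ and $N(g',d',k')$ are equivalent.
\item $g=g'$, $d=d'$, and $k'=u^2k$ for some unit $u\in\Z/d$.
\end{enumerate}
\end{theorem}

Together, these theorems list the non-ribbon oriented 2-plat surface-links and decide when two of them are equivalent.
In particular, every 2-plat sphere or torus is ribbon, and this fails in each higher genus.
The next theorem treats arbitrary boundary braids in genus zero.

\begin{theorem}\label{thm:sphere}
An oriented 2-knot has plat index at most two if and only if it is equivalent to some $F(p,q)$ or some $\tau^2K(p,q)$.
The two families share only the trivial 2-knot.
Within them:
\begin{enumerate}
\item $F(p,q)$ and $F(p',q')$ are equivalent if and only if $p=p'$ and $q'\equiv q \pmod p$.
\item $\tau^2K(p,q)$ and $\tau^2K(p',q')$ are equivalent if and only if $p=p'$ and $q'\equiv q^{\pm1} \pmod p$.
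\end{enumerate}
\end{theorem}

Here (1) is Yasuda's theorem, and (2) is a standard consequence of the theory of lens spaces (cf.\ \cite{Gordon}).
What is new is the determination of the list.
The 2-twist spins of twist knots were known to have plat index two \cite[Proposition 5.8]{Yasuda21}.

\begin{corollary}
A non-trivial 2-knot of plat index two is fibered if and only if it is not 2-plat.
\end{corollary}

\begin{proof}
Twist spins are fibered \cite{Zeeman}, so this follows from Theorem~\ref{thm:sphere} and \cite{Nozaki}.
\end{proof}

No non-trivial 2-plat 2-knot is invertible \cite{Yasuda25}.
In higher genus, invertibility depends on a quadratic residue.

\begin{corollary}
Let $g\geq2$ and let $d$ be an odd prime.
There are exactly two non-ribbon oriented 2-plat surface-knots of genus $g$ with knot quandle $R_d$.
They are invertible if and only if $d\equiv1 \pmod 4$.
\end{corollary}

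\begin{proof}
There are two classes of units modulo squares.
Reversing the orientation replaces $k$ by $-k$ (Lemma~\ref{lem:kappa}).
\end{proof}

The number $k$ is detected by the class of a Seifert solid in $H_3(\Z/d)$.
For dihedrally colored 1-knots, the corresponding invariant is Moskovich's untying invariant \cite{Moskovich}; see also \cite{LW}.
Kricker and Moskovich \cite{KM} proved that it classifies colored 1-knots up to surgery in the kernel of the coloring.
Theorem~\ref{thm:class} is a 4-dimensional relative of their result, though we do not use it.

Our main task is to construct isotopies without adding any 1-handles.
We start from the idea, used by Satoh \cite{Satoh} (see also \cite{JKRS}), that a 1-handle on a twist spin permits crossing changes of the underlying 1-knot.
We show that two suitably placed 1-handles permit enough of them to cancel a minimum of the 1-knot against a maximum.

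Two cases remain open.
We do not classify the ribbon 2-plat surface-knots of positive genus.
For non-trivial boundary braids in genus one, we obtain only the normal form of Proposition~\ref{prop:decomp}.

\begin{question}
When do two ribbon 2-dimensional 4-braids have equivalent plat closures?
\end{question}

\begin{question}
Does the invariant $k$, together with $d$, classify the non-ribbon tori of plat index two?
\end{question}

Section~\ref{sec:prelim} collects facts on plat closures, 4-braids, 1-handles and twist spins.
Section~\ref{sec:normal} decomposes oriented plat closures of degree four.
Section~\ref{sec:kappa} defines the invariant and proves Theorem~\ref{thm:sphere}.
Section~\ref{sec:cup} establishes the cancellation, and Section~\ref{sec:proofs} proves Theorems~\ref{thm:normal} and~\ref{thm:class}.

\section{Plat closures, 1-handles and twist spins}\label{sec:prelim}

\subsection{Plat closures of degree four}
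Let $\Sigma$ be the quotient of $\R^2$ by the maps $v\mapsto \pm v+2w$, where $w\in\Z^2$.
It is a sphere with four marked points $\Z^2/2\Z^2$.
Its mapping class group $\Mod(\Sigma)=(\Z/2)^2\rtimes PSL_2(\Z)$ acts by affine maps.

A \textit{slope} is a primitive vector $v\in\Z^2$ up to sign.
It determines two disjoint arcs joining marked points, and hence a trivial tangle in a ball bounded by $\Sigma$.
The half twists along the two arcs have the same linear part, the transvection along $v$.
They differ by the translation by $v$.

Write $S^3=B_-\cup(\Sigma\times I)\cup B_+$.
Let $U$ be the trivial 2-component link formed by the tangles of slope $(0,1)$ in $B_\pm$ and four vertical strands.
We denote by $\xi,\eta$ the standard meridians of its two arcs in $B_-$.

A \textit{system} is a sequence $b=(b_1,\dots,b_r)$ of positive or negative half twists whose product preserves the slope $(0,1)$.
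Attach half-twisted bands to $U$ along the arcs of $b_1,\dots,b_r$, at successive levels from $B_+$ towards $B_-$.
Surgery along all the bands gives a trivial link again.
We cap off both ends of the resulting cobordism by trivial disks, and obtain a surface-link $\tilde b$.
It does not depend on the disks \cite{KSS}, and it is unchanged by slide actions (Hurwitz moves) on $b$.

The normal plat form of \cite[Section 3]{Yasuda21} says that a plat closure of degree four is $\tilde b$, where $b$ is the image of a braid system under $B_4\to\Mod(\Sigma)$.
Orientable surface-links of plat index one are trivial \cite[Theorem 5.5]{Yasuda21}.
We refer to \cite{Kamada02} for braid systems.

\subsection{The braid group $B_4$}
Put $a=\sigma_1\sigma_3^{-1}$, $c=\sigma_2a\sigma_2^{-1}a^{-1}$ and $\zeta=(\sigma_1\sigma_2\sigma_3)^4$.
The element $\zeta$ is central.
The kernel $\Phi$ of the retraction $B_4\to B_3$ with $\sigma_3\mapsto\sigma_1$ is free on $a$ and $c$ \cite{Gassner}, and
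\begin{equation}\label{eq:ac}
\sigma_1a\sigma_1^{-1}=a,\quad \sigma_1c\sigma_1^{-1}=ca^{-1},\quad \sigma_2a\sigma_2^{-1}=ca,\quad \sigma_2c\sigma_2^{-1}=c.
\end{equation}
Hilden's subgroup contains $\sigma_1$, $\sigma_3$ and $\sigma_2a\sigma_2^{-1}$, so it contains $\Phi$.

The double cover of the disk branched at four points is a torus with two holes.
Its first homology $H$ has a basis $v_1,v_2,v_3$ given by the lifts of the standard arcs, with $\langle v_1,v_2\rangle=\langle v_2,v_3\rangle=1$ and $\langle v_1,v_3\rangle=0$.
The radical is spanned by $v_0=v_1+v_3$.
Put $W=\Z v_2\oplus\Z v_3$, so that $H=W\oplus\Z v_0$.

The classes of arcs are the vectors $w+iv_0$ with $w\in W$ primitive and $i\in\Z$, up to sign.
The class modulo $2$ records the endpoints of the arc, and its image in $H/\Z v_0$ is the slope.

Joining the two holes by an annulus embeds $H$ as $v_0^\perp$ in a symplectic lattice $V$ of rank four.
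The half twist along an arc of class $v$ acts on $V$ by $T_v(u)=u+\langle v,u\rangle v$, and $\zeta$ acts by $T_{v_0}^2$.
For $w\in H$, put $E_w(u)=u+\langle w,u\rangle v_0+\langle v_0,u\rangle w$.
Direct computation gives
\begin{equation}\label{eq:E}
T_{w+iv_0}=T_w\,E_{iw}\,T_{v_0}^{\,i^2},\qquad E_wE_{w'}=E_{w+w'}\,T_{v_0}^{\langle w,w'\rangle},
\end{equation}
and the three factors in the first formula commute.

Let $\cI$ be the normal closure of $(\sigma_1\sigma_2)^6$ in $B_4$.
The last assertion of the next lemma is an elementary case of \cite{BMP}.

\begin{lemma}\label{lem:kernel}
Modulo $\cI$, every 4-braid has the form $c^ma^n\zeta^l\beta'$ with $\beta'\in B_3$.
The kernel of the action of $B_4$ on $V$ is $\cI$.
\end{lemma}

\begin{proof}
The element $(\sigma_1\sigma_2)^6\zeta^{-1}$ lies in $\Phi$.
By \eqref{eq:ac}, it conjugates $\Phi$ in the same way as $ca^{-1}c^{-1}a$, so these two elements are equal.
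This gives the first assertion.

The group $\cI$ acts trivially on $V$, and $B_3/\langle(\sigma_1\sigma_2)^6\rangle=SL_2(\Z)$ acts faithfully on $H/\Z v_0$.
The elements $a$ and $c$ act on $H$ as $E_{v_1}$ and $E_{\pm v_2}$, while $\zeta$ acts trivially on $H$ and with infinite order on $V$.
Hence $c^ma^n\zeta^l\beta'$ acts trivially only if $\beta'\in\cI$ and $m=n=l=0$.
\end{proof}

\subsection{1-handles}
Let $F$ be an oriented surface-link, with group $G(F)$ and knot quandle $Q(F)$.
All 1-handles will be oriented.
The core of a 1-handle $h$ determines a pair of elements $u,v\in Q(F)$, its \textit{ends}.
The result $F+h$ of surgery along $h$ has knot quandle $Q(F)/(u=v)$.

\begin{theorem}[{\cite{Boyle}, \cite[Theorem 1.2]{Kamada20}}]\label{thm:handle}
Two 1-handles attached to $F$ are equivalent if their unordered pairs of ends lie in the same $G(F)$-orbit.
\end{theorem}

We therefore write $h=(u,v)$.
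The 1-handle is trivial if $u=v$.
When several 1-handles are attached, we may apply the theorem to one of them after attaching the others.
We then say that it is changed \textit{modulo} the others.
Such a change preserves the evident identification of knot quandles, up to an inner automorphism.

An element $x$ of a quandle is \textit{involutory} if $(u*x)*x=u$ for all $u$.
In a knot quandle, this depends only on the component to which $x$ belongs.

Given two elements $x,y$, define $[n]$ for $n\in\Z$ by
\[
[0]=x,\qquad [1]=y,\qquad [n+1]=[n-1]*[n].
\]
Then $[n]$ belongs to the component of $x$ or of $y$ according as $n$ is even or odd.
If $x$ and $y$ are involutory, then $n\mapsto[n]$ is a homomorphism from the infinite dihedral quandle onto the subquandle $\langle x,y\rangle$.

We put $h_j=(x,[j])$.
If $x$ is involutory and $j$ is odd, then modulo $h_j$ the element $y$ is also involutory, and $\langle x,y\rangle$ is a quotient of $R_{|j|}$.
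In such a quotient, $([m],[n])$ is equivalent to $h_{n-m}$.

\begin{lemma}\label{lem:euclid}
Let $x$ be involutory, let $j$ be odd, and let $h$ have both ends in $\langle x,y\rangle$.
Then $h_j$ and $h$ can be replaced by some $h_{j'}$ with $j'$ odd and a trivial 1-handle.
\end{lemma}

\begin{proof}
Modulo $h_j$, we can replace $h$ by some $h_i$ with $i$ odd and $|i|\leq|j|$.
If $|i|=|j|$, it is trivial modulo $h_j$.
Otherwise, exchange the roles of the two 1-handles and repeat.
\end{proof}

\subsection{Twist spins of 1-links}
Let $L$ be an oriented 1-link with a base point.
Remove a small ball about the base point, and spin the remaining tangle while twisting it twice as in \cite{Zeeman}.
This gives a surface-link $\tau^2L$, consisting of a sphere and some tori.
Its knot quandle is obtained from that of $L$ by making the based component involutory.
We have $\tau^2(K_1\#K_2)=\tau^2K_1\#\tau^2K_2$.

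We regard $K(p,q)$ as the union of the tangles of slopes $(0,1)$ and $(p,q)$, and allow $K(-p,-q)=K(p,q)$.
The standard meridians $x,y$ of the first tangle form its \textit{bridge pair}, and $n\mapsto[n]$ identifies $R_p$ with $Q(\tau^2K(p,q))$.
Exchanging the two tangles presents the same 1-knot as $K(p,q^{-1})$.

\begin{corollary}\label{cor:standard}
If $g\geq2$ 1-handles attached to $\tau^2K(p,q)$ produce the knot quandle $R_d$, then they can be replaced by $h_d$ and $g-1$ trivial 1-handles.
\end{corollary}

\begin{proof}
Each 1-handle is some $h_j$ with $j$ odd.
By Lemma~\ref{lem:euclid}, all but one can be made trivial.
Modulo the remaining one, change a trivial 1-handle to $h_d$.
The remaining one is then trivial modulo $h_d$.
\end{proof}

An arc $\alpha$ attached to $L$ is the core of a 1-handle $h_\alpha$ attached to $\tau^2L$.

\begin{lemma}[cf.\ \cite{Satoh}]\label{lem:band}
Let $L'$ be obtained from $L$ by surgery along an oriented band with core $\alpha$, and let $\alpha^*$ be the core of the dual band.
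Then $\tau^2L+h_\alpha$ and $\tau^2L'+h_{\alpha^*}$ are equivalent.
This remains true with further 1-handles whose cores miss the band.
\end{lemma}

\begin{proof}
Both surfaces have cross-section $L$ over one arc of the spinning circle and $L'$ over the complementary arc, with a saddle at each transition.
Any further 1-handle can be moved past a saddle along the spinning circle.
\end{proof}

Applying the lemma twice, we can insert a full twist in the two strands joined by $\alpha$ while keeping $h_\alpha$.
For parallel strands, insert two half twists.
For antiparallel strands, cut them along a band and rejoin them by a band with one more full twist.

\section{Normal forms of oriented plat closures}\label{sec:normal}

\subsection{Decomposition of a system into pairs}
Suppose that $\tilde b$ is oriented.
The orientation of $U$ gives signs to the marked points, and each band joins two points of the same sign.
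After conjugating by a mapping class that preserves $U$, we may assume that the positive points are $(0,0)$ and $(1,0)$.
Every arc of $b$ then has a slope $(p,2q)$ with $p$ odd.

Let $s_+$ and $s_-$ be the positive half twists along the arcs of this slope that join the positive and the negative points, respectively.
We have $s_+=\theta s_-$, where $\theta$ is the translation by $(1,0)$.
It commutes with all these half twists.

In the coordinates $(p,q)$, the linear part of $s_\pm$ is the square of the transvection along $(p,q)$.
So the linear parts lie in the level two subgroup $\Lambda$ of $PSL_2(\Z)$, taken in these coordinates.
The group $\Lambda$ is free on the linear parts $A,B$ for the slopes $(1,0)$ and $(1,2)$.
We order them so that $AB$ generates the stabilizer of $(0,1)$.
Each $s_\pm$ has linear part conjugate in $\Lambda$ to $A$ or $B$.

\begin{definition}
A \textit{ribbon pair} is a system $(s_\pm,s_\pm^{-1})$.
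A \textit{positive} or \textit{negative twisted pair} is a system $(s_+,s_-^{-1})$ or $(s_-,s_+^{-1})$, respectively.
An \textit{exceptional pair} is a system with linear parts $(A,B)$ or $(B^{-1},A^{-1})$.
\end{definition}

\begin{lemma}\label{lem:pairs}
The system $b$ is slide equivalent to a sequence of such pairs.
If its product is trivial, no exceptional pair is needed.
\end{lemma}

\begin{proof}
We use Artin's cancellation argument \cite{Artin}.
Write the linear parts as reduced words $g_i=u_it_iu_i^{-1}$ with $t_i\in\{A^{\pm1},B^{\pm1}\}$, and minimize $\sum|u_i|$ by slide actions.

If $g_ig_{i+1}=1$ for some $i$, then $b_i$ and $b_{i+1}$ commute and form a ribbon or twisted pair in some order.
Their product is $1$ or $\theta$.
We slide them to the end without changing the other entries, and use induction.

Otherwise, neither $t_i$ nor $t_{i+1}$ cancels in $g_ig_{i+1}$.
Indeed, suppose that one of them does.
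If $|u_i|=|u_{i+1}|$, then $g_ig_{i+1}=1$.
If $|u_i|<|u_{i+1}|$, then $u_{i+1}$ begins with $u_it_i^{-1}$, so $g_ig_{i+1}g_i^{-1}$ is shorter than $g_{i+1}$, contrary to minimality.
The remaining case is symmetric.

Thus all the $t_i$ survive in the reduced form of $g_1\cdots g_r=(AB)^n$.
They all have the sign of $n$, so exponent sums give $r=2|n|$.
Hence all the $u_i$ are trivial, and the system consists of $|n|$ exceptional pairs.
\end{proof}

\begin{lemma}\label{lem:sum}
Let $b$ consist of pairs $P_1,\dots,P_n$, and let $\xi_i,\eta_i$ be the meridians $\xi,\eta$ of $\tilde P_i$.
Then $\tilde b$ is obtained from the split union of the $\tilde P_i$ by attaching $(\xi_1,\xi_i)$ and $(\eta_1,\eta_i)$ for $2\leq i\leq n$.

Adding a ribbon pair of slope $(p,2q)$ to a system amounts to attaching one 1-handle with ends in $\langle\xi,\eta\rangle$.
If $\xi,\eta$ are involutory, it is the 1-handle $h_p$ formed from $\xi,\eta$.
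\end{lemma}

\begin{proof}
After the bands of $P_1$, the cross-section is $U$ again, up to an isotopy fixing $B_-$ and the remaining bands.
Compress $\tilde b$ along the two standard disks bounded by this cross-section.
The result is the split union of $\tilde P_1$ and the surface of the remaining pairs.
The compression is undone by two 1-handles, joining $\xi$ to $\xi$ and $\eta$ to $\eta$.
Induction gives the first assertion.

The two bands of a ribbon pair form a tube along its arc.
If the two arcs of $U$ in $B_-$ have Fox colors $0$ and $1$, the colors at the ends of an arc of slope $(p,2q)$ differ by $\pm p$.
\end{proof}

\subsection{The surface of a twisted pair}
We use the description of twist spins by circle actions (cf.\ \cite{Pao}).

\begin{lemma}\label{lem:twisted}
Let $P$ be a twisted pair of slope $(p,2q)$ and sign $\varepsilon$.
Then $\tilde P$ is equivalent to $\tau^2K(p,\varepsilon q)$, and $(\xi,\eta)$ corresponds to $([0],[2])$.
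\end{lemma}

Here we fix the mirror convention for $K(p,q)$ once and for all so that this holds for $\varepsilon=+1$.

\begin{proof}
Suppose first that $P$ is positive.
Write $S^4=\partial(B^3\times D^2)$, with coordinates $(r,z)\in B^3\subset\R\times\C$ and $w\in D^2$.
The involution $\theta$ reverses each of the two arcs of $P$.
So we can identify $\Sigma$ with $\partial B^3$ in such a way that $\theta$ is the rotation by $\pi$ about the $r$-axis, and these arcs are short great circle arcs centered at the poles.
Let $\alpha_\pm(s)$, $0\leq s\leq1$, run along half of each arc at constant speed, starting at the pole.
The tangle $\mathfrak t\subset B^3$ of slope $(0,1)$ may be taken to be invariant under $\theta$, which exchanges its two strands.

Let the circle act by $(r,z,w)\mapsto(r,e^{it}z,e^{2it}w)$.
Let $F$ be the union of the orbits through $\mathfrak t\times\{1\}$ and through the points $(\alpha_\pm(s),s^2)$.
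In $B^3\times S^1$, it is a family of trivial tangles.
In $\Sigma\times D^2$, it is a braided surface with one branch point at each pole, and these have opposite signs.
We place the arc of $s_+$ at the pole with the positive branch point.
Then $F=\tilde P$.

The action spins the 3-ball $\{z\in\R_{\geq0}\}\subset S^4$ once about its boundary while rotating it twice about the $r$-axis.
The surface $F$ meets this ball in an arc joining the poles.
Hence $F=\tau^2K$, where $K$ is the closure of that arc.

In the orbit space $S^3$, the 1-knot $K$ is the image of $F\cup\{z=0\}$.
The sphere $\Sigma/\theta$ cuts it into two tangles.
One is the quotient by $\theta$ of the union of $\mathfrak t$ and the axis, and has slope $(0,1)$.
The other consists of two arcs, which are parallel to $\alpha_\pm$ through the images of the disks $\{(\alpha_\pm(s),w): s^2\leq w\leq1\}$.
The marked points of $\Sigma/\theta$ come from the lattice $\frac12\Z\times\Z$, in which these arcs have slope $(p,q)$.
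Thus $K=K(p,q)$.

Take the base point on the axis.
Then $\xi$ and the meridian $\mu$ of the image of the axis form the bridge pair.
At time $\pi$, the action carries $\xi$ to $\eta$, while the base point travels once around $\mu$.
Hence $\eta=\xi*\mu=[2]$.

The translation by $(0,1)$ preserves $U$, reverses its orientation, and exchanges positive and negative pairs.
So the negative pair gives $-\tau^2K(p,q)$.
The orientation-preserving map $(r,z,w)\mapsto(r,\bar z,\bar w)$ identifies this with $\tau^2K(p,-q)$.
\end{proof}

For 2-bridge 1-knots $K_i=K(p_i,q_i)$, we write $[n]_i$ for the elements defined by the bridge pair of $K_i$.
Connected sums are formed so that all the $[0]_i$ coincide.

\begin{proposition}\label{prop:decomp}
Let $F$ be an oriented plat closure of degree four.
Then $F$ is a trivial 2-link, or a surface-knot of some genus $g$ given by $g+1$ pairs.
In the second case, one of the following holds.
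\begin{enumerate}
\item Some pair is exceptional, and $F$ is trivial.
\item All pairs are ribbon, and $F$ is the plat closure of a ribbon 2-dimensional 4-braid.
\item There are $m\geq1$ twisted pairs, and the other pairs are ribbon.
Then $F$ is obtained from $\tau^2(K_1\#\cdots\#K_m)$ by attaching
\[
\delta_i=([2]_1,[2]_i)\qquad(2\leq i\leq m)
\]
and $g+1-m$ 1-handles with ends in $Q(\tau^2K_1)$.
Moreover $Q(F)=R_d$, where $d$ is the greatest common divisor of the numbers $p$ in the slopes $(p,2q)$ of all the pairs.
\end{enumerate}
\end{proposition}

\begin{proof}
Every band joins the two components of $U$, and $n$ pairs give Euler characteristic $4-2n$.
This proves the first assertion.
In (2), lift each pair to a pair of mutually inverse 4-braids.
Case (3) follows from Lemmas~\ref{lem:sum} and~\ref{lem:twisted}, because $[0]_i$ and $[2]_i$ generate $R_{|p_i|}$.

Suppose that some pair is exceptional.
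Its linear parts generate $\Lambda$.
A ribbon or twisted pair has central product, so slide actions can conjugate it by any other entry while fixing the rest of the system.
We may therefore assume that all slopes are $(1,0)$ or $(1,2)$.

A band of such a slope joins the two components of $U$ in the standard way.
In each $\tilde P_i$, one band then cancels a minimum and the other cancels a maximum.
So all the $\tilde P_i$ are trivial 2-knots, and $F$ is trivial by Lemma~\ref{lem:sum} and Theorem~\ref{thm:handle}.
\end{proof}

\section{The invariant $\kappa(F)$ and 2-knots of plat index two}\label{sec:kappa}

Let $F$ be an oriented surface-knot with $Q(F)\cong R_d$, where $d$ is odd.
A \textit{marking} is a choice of this isomorphism.
We have $G(F)=\Z/d\rtimes\Z$, where a meridian acts by $-1$.
The marking specifies the generator $[0][1]^{-1}$ of $\Z/d$.

The centralizer of a meridian is generated by that meridian, so the same is true of the peripheral subgroup.
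Hence the boundary of the infinite cyclic cover $\tilde X$ of the exterior has trivial image in $\pi_1(\tilde X)=\Z/d$.
We obtain a classifying map $(\tilde X,\partial\tilde X)\to(B\Z/d,*)$.
The lifts of all Seifert solids represent the same class in $H_3(\tilde X,\partial\tilde X)$, since they are regular fibers of properly homotopic maps to $\R$.

\begin{definition}
We define $\kappa(F)\in H_3(\Z/d)\cong\Z/d$ to be the image of this class.
\end{definition}

\begin{lemma}\label{lem:kappa}
The element $\kappa(F)$ is an invariant of marked surface-knots, with the following properties.
\begin{enumerate}
\item A change of marking multiplies $\kappa(F)$ by the square of a unit, and $\kappa(-F)=-\kappa(F)$.
\item If $F$ is ribbon, then $\kappa(F)=0$.
\item Suppose that $F$ is obtained from $\tau^2(K(p_1,q_1)\#\cdots\#K(p_m,q_m))$ by attaching 1-handles, and that the marking sends every bridge pair to $(0,1)$.
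Then $\kappa(F)=\sum_i(p_i/d)\,q_i^{-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Multiplication by $u$ acts on $H_3(\Z/d)$ by $u^2$.
Reversing $F$ reverses its Seifert solids.

(2) Resolving the ribbon singularities gives a Seifert solid that is the connected sum of a handlebody and copies of $S^1\times S^2$.
Cap it off by a handlebody mapped to the base point, so as to obtain a connected sum of copies of $S^1\times S^2$.
The map from this manifold to $B\Z/d$ factors through a graph.

(3) The twist spin is fibered, and its fiber is the punctured double branched cover $\#_iL(p_i,q_i)$ \cite{Zeeman}.
The cores of the 1-handles can be chosen outside one fiber.
Its union with the 1-handles is then a Seifert solid for $F$.
Hence $\kappa(F)$ is the sum of the classes of the $L(p_i,q_i)$.

Consider one summand $L(p,q)$, with the homomorphism $\rho$ to $\Z/d$.
The core $e$ of the solid torus given by the bridge pair has $\rho(e)=1$ and self-linking $\pm q/p$.
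The class of $L(p,q)$ is the value of $\rho$ on the element dual to $\rho/d$ under the linking form.
This element is $\pm(p/d)q^{-1}e$.
The sign is universal, and we absorb it in the isomorphism $H_3(\Z/d)\cong\Z/d$.
\end{proof}

In particular, $\kappa(N(g,d,k))=k$ for the marking given by the bridge pair.

\begin{proof}[Proof of Theorem~\ref{thm:sphere}]
By Proposition~\ref{prop:decomp}, a non-trivial 2-knot of plat index two is 2-plat or is some $\tau^2K(p,q)$.
In the first case, it is some $F(p,q)$ by \cite[Theorem 1.1]{Yasuda25}.
Conversely, any twisted pair lifts to a braid system $(\beta\sigma_1\beta^{-1},\beta\sigma_3^{-1}\beta^{-1})$.
Its product lies in $\Phi$, and hence in Hilden's subgroup.
By Lemma~\ref{lem:twisted}, every $\tau^2K(p,q)$ has plat index at most two.

For $p>1$, we have $\kappa(\tau^2K(p,q))=q^{-1}\neq0$.
So this 2-knot is not ribbon, whereas every $F(p',q')$ is.

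Assertion (1) is \cite[Theorem 1.6]{Yasuda25}.
The condition in (2) is sufficient by Schubert's theorem.
Conversely, suppose that the twist spins are equivalent.
Perform surgery on them and pass to the infinite cyclic covers.
This gives a diffeomorphism $L(p,q)\times\R\to L(p',q')\times\R$ preserving the orientation and each end.
The oriented lens spaces are therefore $h$-cobordant.
By the theorem of Atiyah and Bott (see \cite[Section 12]{Milnor}), they are diffeomorphic as oriented manifolds, which is the stated condition.
\end{proof}

\section{Cancelling a cup against a cap}\label{sec:cup}

A \textit{box} in an oriented 1-link is a ball that meets it in the following tangle, read upwards.
Two strands $x$ and $y$ enter at the bottom, oriented up and down, respectively.
A cup $z$ appears between them.
Then come a 4-braid $\beta$ and a cap on the first two strands.
Just above the cup, the four strands are $(x,z,z,y)$.
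After giving the cup a half twist if necessary, they are oriented up, up, down, down.
We use the same letters for the corresponding elements of the knot quandle.

Fix the 1-link outside the box, and write $L(\beta)$ for the whole 1-link.
Its base point lies on $x$, just below the box.
Fix an odd integer $j$, and put
\[
Y(\beta)=\tau^2L(\beta)+(z,y)+h_j+(\text{fixed 1-handles with cores outside the box}).
\]
The cores of $(z,y)$ and $h_j$ lie below the braid.
A 1-handle $(z,[\nu])$ with $\nu$ odd can always be brought to the form $(z,y)$.
Indeed, $[\nu]$ is the image of $y$ under a word in $x$ and $y$, and we can move the cup around these strands accordingly.
This changes only $\beta$, by a pure braid.

Give the four strands the integer Fox colors $(0,\nu,\nu,1)$.
The colors at the two ends of an arc of class $v$ then differ by $\pm\phi_\nu(v)$, where
\[
\phi_\nu(w+iv_0)=i+(\nu-1)\langle w,v_2\rangle\qquad(w\in W).
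\]
To see this, note that the difference is linear in $v$, and equals $\nu$, $0$ and $1-\nu$ on $v_1$, $v_2$ and $v_3$.

Let $\cM$ be the group of pure braids generated by $\cI$, by $\zeta^{j^2}$, and by the full twists along all arcs with $\phi_1=\pm j$.
Since $\phi_1(v_3)=0$, it is normalized by $\sigma_3$.

\begin{lemma}\label{lem:moves}
Suppose that $x$, $y$ and $z$ lie on one component of $L(\beta)$.
Then $Y(\gamma\beta)$ is equivalent to $Y(\beta)$ for every $\gamma\in\cM$.
\end{lemma}

\begin{proof}
Let $\cM'$ be the set of pure braids $\gamma$ that have this property for all such $\beta$.
It is a group, since pure braids do not change how the strands are connected.
It contains $\sigma_2^2$, which only rotates the cup.
We show that $\cM\subset\cM'$ in three steps.

\smallskip
\noindent\textit{Step 1: $\cM'$ contains the full twist along any arc $\alpha$ with $\phi_\nu(\alpha)=\pm j$ for some $\nu\equiv1\pmod j$.}

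The elements $x,y,z$ are involutory.
Modulo $h_j$, change $(z,y)$ to $(z,[\nu])$.
Modulo the latter, $h_\alpha$ is a pair $([n],[n\pm j])$.
As $j$ is odd, the action of $x$ and $y$ carries this unordered pair to $h_j$.
So we can move $h_j$ to $h_\alpha$, insert the full twist by Lemma~\ref{lem:band}, and move both 1-handles back.
Moving them back uses only relations that hold below the braid.

\smallskip
\noindent\textit{Step 2: $\cI\subset\cM'$.}

A conjugate $\omega$ of $(\sigma_1\sigma_2)^6$ is the square of the Dehn twist about a circle $C$ enclosing three strands.
The classes of arcs inside $C$ are the primitive vectors of a lattice
\[
H_C=\{w+\lambda(w)v_0 : w\in W\},
\]
where $\lambda\colon W\to\Z$ is linear.

We may assume that $v_2\notin H_C$.
Otherwise, choose $v=v_3\pm jv_0$ outside $H_C$.
Then $v_2\notin T_v^2H_C$.
By Step 1, it suffices to treat the conjugate of $\omega$ by the full twist along an arc of class $v$.

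Now $\lambda(v_2)\neq0$, and $\phi_\nu(H_C)$ is generated by $\lambda(v_2)$ and $\lambda(v_3)-(\nu-1)$.
By the Chinese remainder theorem, there is $\nu\equiv1\pmod j$ such that $\phi_\nu(H_C)=e\Z$ with $e\mid j$.
Since $j/e$ is odd, the primitive vectors of $H_C$ with $\phi_\nu=j$ occupy two of the three non-zero classes modulo $2$.
These three classes correspond to the three pairs of strands inside $C$, and only one pair is parallel.
Hence some arc $\alpha$ inside $C$ has $\phi_\nu(\alpha)=\pm j$ and joins antiparallel strands.

In both $Y(\beta)$ and $Y(\omega\beta)$, move the two 1-handles to $(z,[\nu])$ and $h_\alpha$, as in Step 1.
Apply Lemma~\ref{lem:band} to a band along $\alpha$, placed below $\omega$.
This produces a new cap with a new cup above it.
The new cup can be pulled up through $\omega$, so we obtain the same 1-link in both cases.

The two dual cores differ by going twice around the third strand inside $C$.
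It remains to see that this strand is involutory modulo $(z,[\nu])$.
Modulo that 1-handle, each of the four strands lies on the component of $x$ or of $y$, according to the parity of its color.
The new cap joins two colors of different parity.
So all four strands lie on the based component.
The dual 1-handles are therefore equivalent, and $\omega\in\cM'$.

\smallskip
\noindent\textit{Step 3: $\zeta^{j^2}\in\cM'$.}

Let $w$ be one of $v_2$, $\pm v_3$, $v_2+v_3$.
The image of $\cM'$ in $Sp(V)$ contains $T_{w+jv_0}^2$, by Step 1 with $\nu=1$.
It also contains $T_w^2$: for $w=v_2$ this is the image of $\sigma_2^2$, and for the other vectors we use Step 1 with $\nu=1+j$.
By \eqref{eq:E}, the image contains $A_w=E_{2jw}T_{v_0}^{2j^2}$, and
\[
A_{v_3}A_{-v_3}=T_{v_0}^{4j^2},\qquad A_{v_2}A_{v_3}A_{v_2+v_3}^{-1}=T_{v_0}^{6j^2}.
\]
So it contains $T_{v_0}^{2j^2}$, the image of $\zeta^{j^2}$.
Step 2 and Lemma~\ref{lem:kernel} complete the proof.
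\end{proof}

\begin{proposition}\label{prop:cup}
Suppose that the cap joins the strands that start at the first and third positions.
Then $Y(\gamma\beta)$ is equivalent to $Y(\beta)$ for every $\gamma\in\cM$.
Moreover, $\gamma\in\cM$ can be chosen so that the tangle in the box of $L(\gamma\beta)$ is isotopic to a 2-braid.
The 1-handle $(z,y)$ then has both ends in $\langle x,y\rangle$.
\end{proposition}

\begin{proof}
By assumption, $z$ lies on the component of $x$.
If $y$ also does, Lemma~\ref{lem:moves} gives the first assertion.
Suppose that it does not.
The core of $(z,y)$ is the arc of $\sigma_3$, which joins parallel strands.
So Lemma~\ref{lem:band} gives
\begin{equation}\label{eq:half}
Y(\beta')\simeq Y(\sigma_3\beta')\quad\text{for every }\beta'.
\end{equation}
This band merges the components of $x$ and $y$ in $L(\beta)$.
Thus Lemma~\ref{lem:moves} applies to $\sigma_3\beta$.
As $\sigma_3$ normalizes $\cM$, the first assertion follows.

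The class $\beta v_1$ of the arc of the cap is congruent to $\sigma_2v_1$ modulo $2$.
The image of $\cM$ in $SL(H/\Z v_0)$ contains the squares of the transvections along all primitive vectors.
These act transitively on the slopes in each class modulo $2$.
We may therefore assume that $\sigma_2^{-1}\beta$ fixes the slope of $v_1$.

By Lemma~\ref{lem:kernel}, we can further arrange that
\[
\beta=(\sigma_2c^m)(a^n\zeta^l\beta'),\qquad \beta'\in\langle\sigma_1,(\sigma_1\sigma_2)^3\rangle.
\]
The first factor commutes with $\sigma_2$, so it preserves the arc of the cup.
The second commutes with $\sigma_1$, so it preserves the arc of the cap.
They are absorbed by the cup and the cap, each leaving a 2-braid.
The cup and the cap then cancel.
Finally, the quandle of a 2-braid is generated by $x$ and $y$.
\end{proof}

All the equivalences in this section preserve the elements of the knot quandle that lie outside the box, up to one inner automorphism.
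In particular, they respect markings.

\section{The classification of non-ribbon 2-plat surface-knots}\label{sec:proofs}

\subsection{Reduction to one 2-bridge summand}
We say that a surface-knot of genus $g$ has \textit{type $m$} if it is obtained from some $\tau^2(K_1\#\cdots\#K_m)$, with all $K_i$ 2-bridge, by attaching
\begin{itemize}
\item 1-handles $(u_i,[2]_i)$ with $u_i\in Q(\tau^2K_1)$, for $2\leq i\leq m$, and
\item $g+1-m$ 1-handles with both ends in $Q(\tau^2K_1)$.
\end{itemize}
The surface-knots in Proposition~\ref{prop:decomp}(3) have type $m$.

We use the following picture.
Let $x=[0]_1$ and $y=[1]_1$.
A small ball around the standard arc joining these two bridges meets $K_1$ in two vertical strands, which we may take to be antiparallel.
The complementary ball contains a rational tangle.
Tie $K_m,\dots,K_2$ in the strand $x$ inside the small ball, with $K_2$ at the top.

A 2-bridge 1-knot cut open along a bridge consists of a strand, a cup, a 3-braid and a cap.
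So $K_2$ and the strand $y$ form a box with $z=[1]_2$, and this box satisfies the assumption of Proposition~\ref{prop:cup}.
Replacing it by a pure 2-braid changes $K_1\#K_2$ into a 2-bridge 1-knot $K_1'$, which again has $x,y$ as a bridge pair.

\begin{lemma}\label{lem:reduce}
A surface-knot of type $m$ and genus $g\geq m\geq2$ also has type $m-1$.
\end{lemma}

\begin{proof}
Put $\delta=(u_2,[2]_2)$, and let $h$ be one of the 1-handles with ends in $Q(\tau^2K_1)$.
Since $p_2$ is odd, $z$ lies in the subquandle generated by $x$ and $[2]_2$.
Modulo $\delta$, it therefore lies in $\langle x,y\rangle$, which is a quotient of $R_{|p_1|}$.
So we can change $h$ to $(z,[\nu])$ for some odd $\nu$.

Modulo this 1-handle, $\delta$ has both ends in $\langle x,y\rangle$.
We change it to some $h_j$ with $j$ odd.
All the other cores can be placed below the box.
Proposition~\ref{prop:cup} now replaces $K_1\#K_2$ by $K_1'$, and leaves two 1-handles with ends in $Q(\tau^2K_1')$.
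\end{proof}

When $g=m-1$, the 1-handle $h$ is not available.
We obtain a substitute from a band surgery.

\begin{lemma}\label{lem:borrow}
Let $F$ be as in Proposition~\ref{prop:decomp}(3), with $g=m-1\geq2$.
Then $F$ has type $m-1$.
\end{lemma}

\begin{proof}
Put $t=p_1+2$, which is odd.
Represent $\delta_2$ as $([t],[2]_2)$, with its core inside the small ball.

Let $M_i$ be the lens space covering $K_i$.
Let $e_i$ be the core of its Heegaard solid torus given by the bridge pair.
In the knot group modulo squares of meridians, $e_i$ is the product $[0]_i[1]_i$.

For $i=1,3$, the pair $([0]_i,[2]_i)$ is represented by an arc of slope $(2,1)$ in the bridge sphere.
This arc lifts to a curve $\gamma_i$ on the Heegaard torus of $M_i$.
The exterior of $\gamma_i$ is the union of two solid tori along an annulus, so its group is
\[
\Pi_i=\langle e_i,e_i'\mid e_i^2=(e_i')^{n_i}\rangle,\qquad n_i=p_i-2q_i.
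\]
The central element $f_i=e_i^2$ is a longitude of $\gamma_i$.
In $H_1(\Pi_i)=\Z$, it equals $2n_i$, and the meridian $\mu_i$ equals $\pm p_i$.
These two integers are coprime.

Slide $K_3$ down the strand $x$ to the bridge sphere of $K_1$, and form the connected sum at the initial points of the two arcs.
Their union is a core of $\delta_3$ that misses the small ball and lifts to $\gamma_1\#\gamma_3$.
Apply Lemma~\ref{lem:band} to this core.
It changes $K_1\#K_3$ into a 1-link $L'$, and $\delta_3$ into a dual 1-handle $\delta^*$.

By the Montesinos trick, the double branched cover of $L'$ is an integral surgery on $\gamma_1\#\gamma_3$.
Its group is
\[
(\Pi_1*\Pi_3)/(\mu_1=\mu_3=\mu,\ f_1f_3=\mu^r).
\]
By twisting the band, we can make $r$ any integer of a fixed parity.

\begin{claim}
For a suitable $r$, the knot quandle of $\tau^2(L'\#K_2)+\delta_2$ is dihedral of odd order and is generated by $x$ and $y$.
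\end{claim}

\begin{proof}[Proof of the claim]
Let $\pi$ be the even subgroup of the group of this surface-link modulo squares of meridians.
It is obtained from the group above by adjoining $e_2$, with the relations $e_2^{p_2}=1$ and $e_2^2=e_1^t$.
Thus $e_2\in\langle e_1\rangle$ and $e_1^{tp_2}=1$.

Since $tp_2$ is odd, the group $Z=\Pi_1/(e_1^{tp_2})$ is cyclic, generated by $e_1'$.
It has odd order $|tp_2n_1|$, and it is also generated by $f_1$ and $\mu$.
In $H_1(\Pi_3)$, we have $p_3f_3=2\epsilon n_3\mu$ for some $\epsilon=\pm1$.
Choose $r$ so that
\[
f_3=f_1^{-1}\mu^r\ \text{ generates }Z,\qquad \gcd(rp_3-2\epsilon n_3,\ n_1)=1.
\]
Each prime factor of $|Z|$ is odd and excludes at most two residues of $r$.
So this is possible with either parity.

Now $f_3$ is central in $\pi$, and $\mu$ is a power of it.
Hence $\pi/\langle f_3\rangle$ is a quotient of $\pi_1(M_3)/\langle\gamma_3\rangle=1$, and $\pi$ is a quotient of $Z$.
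In $\pi/\langle e_1\rangle$ we have $f_1=1$.
This group is thus generated by $\mu$, whose order divides both $n_1$ and $rp_3-2\epsilon n_3$.
So $\pi$ is cyclic of odd order, generated by $e_1=xy$.

The group modulo squares of meridians is therefore dihedral, with abelianization $\Z/2$.
It follows that the surface-link is connected, and that all meridians have the same central square.
Its group is then $\pi\rtimes\Z$, and its peripheral subgroup is generated by a meridian.
The claim follows.
\end{proof}

By the claim, we can change $\delta^*$ modulo $\delta_2$ to $(z,[\nu])$ for some odd $\nu$.
Since $z$ lies on the based component, $y$ is involutory modulo this 1-handle.
So $\delta_2$ becomes $([t],[2\nu])$, which is equivalent to $h_j$ for the odd integer $j=2\nu-t$.

Proposition~\ref{prop:cup} replaces the box of $K_2$ by a pure 2-braid.
Lemma~\ref{lem:euclid} then turns the two 1-handles into some $h_{j'}$ and a trivial one.

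The old core of $\delta^*$ lies outside the box, and its two ends are still equal in $Q(F)$.
We can therefore change the trivial 1-handle back to $\delta^*$ and undo the band surgery.
The result is $\tau^2(K_1'\#K_3\#\cdots\#K_m)$ with the 1-handles $h_{j'},\delta_3,\dots,\delta_m$.
It has type $m-1$.
\end{proof}

\subsection{The case of one summand}
For $g\geq2$ and $d\mid p$, let $N_{g,d}(p,q)$ be $\tau^2K(p,q)$ with $h_d$ and $g-1$ trivial 1-handles attached.
We mark it by the bridge pair.
By Lemma~\ref{lem:kappa}, its invariant is $\kappa=(p/d)q^{-1}$.

\begin{proposition}\label{prop:marked}
For fixed $g\geq2$ and $d$, the marked surface-knot $N_{g,d}(p,q)$ is determined by $\kappa$.
In particular, it is equivalent to $N(g,d,\kappa)$.
\end{proposition}

\begin{proof}
The invariant $\kappa$ takes all $d$ values, already for $q=1$.
So it suffices to show that there are at most $d$ marked equivalence classes.

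The 1-knot $K(p,q)$ is the closure of the rational tangle complementary to the small ball, with antiparallel strands $x,y$ at the bottom.
A rational tangle is obtained from a trivial one by a 3-braid acting on three of its ends.
Bending one of these ends upwards produces a cup, so we can draw the tangle as a box.

The knot quandle is $R_d$, so $z=[\nu]$ for some odd $\nu$.
Change a trivial 1-handle to $(z,[\nu])$.
Our surface-knot then has the form $Y(\beta)$ with $j=d$.

Because the closure is connected, the cap joins the strands starting at the first and fourth positions.
By \eqref{eq:half}, we may replace $\beta$ by $\sigma_3\beta$, which satisfies the assumption of Proposition~\ref{prop:cup}.
Thus we can replace the 1-link by the closure $L_n$ of a 2-braid with $n$ full twists and antiparallel strands.

Modulo $h_d$, the quandle of $\tau^2L_n$ is a quotient of $R_d$ that maps onto the knot quandle $R_d$ of our surface-knot.
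Hence $d\mid n$, and all the other 1-handles are trivial modulo $h_d$.
So our marked surface-knot is
\[
Y_n=\tau^2L_n+h_d+(g-1\text{ trivial 1-handles}),\qquad n\in d\Z.
\]

Now put a zigzag in the strand $x$ of $L_n$.
This gives a box satisfying the assumption of Proposition~\ref{prop:cup}.
Change a trivial 1-handle to $(z,[d])$, and insert $\zeta^{d^2}\in\cM$.
The full twist $\zeta$ slides over the cap and becomes a full twist of the two remaining strands.
As before, the 1-handles other than $h_d$ are trivial afterwards.
Hence $Y_n$ and $Y_{n+d^2}$ are equivalent as marked surface-knots, and there are at most $d$ classes.
\end{proof}

\begin{corollary}\label{cor:three}
If $F$ is as in Proposition~\ref{prop:decomp}(3) and $g\geq2$, then $F$ is equivalent to some $N(g,d,k)$.
\end{corollary}

\begin{proof}
By Lemmas~\ref{lem:borrow} and~\ref{lem:reduce}, $F$ has type $1$.
Apply Corollary~\ref{cor:standard} and Proposition~\ref{prop:marked}.
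\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem~\ref{thm:class}]
The genus, the knot quandle and Lemma~\ref{lem:kappa}(1) show that (1) implies (2).

Conversely, let $u$ be a unit of $\Z/d$.
Choose a positive odd multiple $p$ of $d$ with $p/d\equiv ku$, and an integer $q\equiv u\pmod d$ prime to $p$.
The 1-knots $K(p,q)$ and $K(p,q^{-1})$ are equivalent.
By Corollary~\ref{cor:standard}, so are $N_{g,d}(p,q)$ and $N_{g,d}(p,q^{-1})$, when we forget their markings.
Their invariants are $k$ and $u^2k$.
Proposition~\ref{prop:marked} gives (1).

If $k\neq0$, then $N(g,d,k)$ is not ribbon by Lemma~\ref{lem:kappa}(2).
For $k=0$, take one positive twisted pair, one negative twisted pair and $g-1$ ribbon pairs, all of slope $(d,2)$.
The resulting surface-knot has $\kappa=0$, so it is $N(g,d,0)$ by Corollary~\ref{cor:three}.
All entries of this system commute, and they can be regrouped into ribbon pairs.
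Thus $N(g,d,0)$ is the plat closure of a ribbon 2-dimensional 4-braid.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:normal}]
A trivial surface-knot is given by ribbon pairs of slope $(1,0)$, and $N(g,d,0)$ is given by ribbon pairs by the preceding proof.
In genus at least two, the first two assertions therefore follow from Proposition~\ref{prop:decomp} and Corollary~\ref{cor:three}.

Let $F$ be 2-plat of genus $g\leq1$.
Perform the slide actions of Lemma~\ref{lem:pairs} on its braid system in $B_4$, whose product is trivial.
We obtain at most two pairs, neither of them exceptional.

The two arcs of a pair have classes $w+iv_0$ and $w+i'v_0$, and the pair is twisted exactly when $i-i'$ is odd.
Its product acts on $H$ as $E_{\pm(i-i')w}$.
The total product is trivial, so the vectors $\pm(i-i')w$ add up to zero.
Hence, if one pair is twisted, there are two twisted pairs of the same slope.

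Deleting the two negative strands shows that the signs of the half twists on the positive strands add up to zero.
So these two pairs have opposite signs, and they can be regrouped into two ribbon pairs in $\Mod(\Sigma)$.
This proves the first assertion for $g\leq1$.

It remains to realize $N(g,d,k)$.
Let $r\in\Z$, and put $n=2dr$, $\beta_1=c^{2-n}\sigma_2^{n}$ and $\beta_2=c\,\sigma_2^{-n}$.
Consider the braid system
\[
\bigl(\sigma_1,\ c^2\sigma_1^{-1}c^{-2},\quad
\beta_1\sigma_1\beta_1^{-1},\ \beta_1\sigma_3^{-1}\beta_1^{-1},\quad
\beta_2\sigma_1\beta_2^{-1},\ \beta_2\sigma_3^{-1}\beta_2^{-1}\bigr).
\]
By \eqref{eq:ac}, its product is
\[
(ca^{-1}ca^{-1}c^{-2})\,(c^2ac^{n-2})\,(c^{1-n}ac^{-1})=1.
\]
So it defines a 2-dimensional 4-braid.
Conjugate it so that the arcs of $\sigma_1$ and $\sigma_2$ are carried to arcs of slopes $(d,2)$ and $((d-1)/2,1)$.
This is possible because these two vectors form a basis of $\Z^2$.

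In $\Mod(\Sigma)$, the element $c$ is a translation that exchanges the arcs of $\sigma_1$ and $\sigma_3$.
The first pair is therefore a ribbon pair of slope $(d,2)$.
As $n$ is even, the other two are twisted pairs of opposite signs.
Their slopes are $(p_\pm,2q_\pm)$, where
\[
p_\pm=d\bigl(1\pm r(d-1)\bigr),\qquad q_\pm=1\pm dr.
\]
The plat closure is thus an orientable surface-knot of genus two with knot quandle $R_d$.
By Lemmas~\ref{lem:twisted} and~\ref{lem:kappa},
\[
\kappa=\pm\bigl((1-r)-(1+r)\bigr)=\mp2r \quad\text{in }\Z/d.
\]
As $r$ varies, this takes every value.
Adding $g-2$ ribbon pairs of slope $(d,2)$ raises the genus to $g$ without changing $d$ or $\kappa$.
By Corollary~\ref{cor:three} and Theorem~\ref{thm:class}, every $N(g,d,k)$ is 2-plat.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Artin} E.~Artin, \emph{Theorie der Z\"opfe}, Abh. Math. Sem. Univ. Hamburg \textbf{4} (1925), 47--72.

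\bibitem{Boyle} J.~Boyle, \emph{Classifying 1-handles attached to knotted surfaces}, Trans. Amer. Math. Soc. \textbf{306} (1988), 475--487.

\bibitem{BMP} T.~Brendle, D.~Margalit and A.~Putman, \emph{Generators for the hyperelliptic Torelli group and the kernel of the Burau representation at $t=-1$}, Invent. Math. \textbf{200} (2015), 263--310.

\bibitem{Gassner} B.~J. Gassner, \emph{On braid groups}, Abh. Math. Sem. Univ. Hamburg \textbf{25} (1961), 10--22.

\bibitem{Gordon} C.~McA. Gordon, \emph{On the reversibility of twist-spun knots}, J. Knot Theory Ramifications \textbf{12} (2003), 893--897.

\bibitem{JKRS} J.~Joseph, M.~Klug, B.~Ruppik and H.~Schwartz, \emph{Unknotting numbers of 2-spheres in the 4-sphere}, arXiv:2007.13244.

\bibitem{Kamada02} S.~Kamada, \emph{Braid and knot theory in dimension four}, Math. Surveys Monogr. 95, Amer. Math. Soc., 2002.

\bibitem{Kamada20} S.~Kamada, \emph{Tensor products of quandles and 1-handles attached to surface-links}, arXiv:2003.12977.

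\bibitem{KSS} A.~Kawauchi, T.~Shibuya and S.~Suzuki, \emph{Descriptions on surfaces in four-space. I. Normal forms}, Math. Sem. Notes Kobe Univ. \textbf{10} (1982), 75--125.

\bibitem{KM} A.~Kricker and D.~Moskovich, \emph{Surgery presentations of coloured knots and of their covering links}, arXiv:0805.2307.

\bibitem{LW} R.~A. Litherland and S.~D. Wallace, \emph{Surgery description of colored knots}, arXiv:0709.1507.

\bibitem{Milnor} J.~Milnor, \emph{Whitehead torsion}, Bull. Amer. Math. Soc. \textbf{72} (1966), 358--426.

\bibitem{Moskovich} D.~Moskovich, \emph{Surgery untying of coloured knots}, arXiv:math/0506541.

\bibitem{Nozaki} Y.~Nozaki, \emph{On the BNSR invariants of 2-knot groups}, arXiv:2606.02978.

\bibitem{Pao} P.~S. Pao, \emph{Nonlinear circle actions on the 4-sphere and twisting spun knots}, Topology \textbf{17} (1978), 291--296.

\bibitem{Satoh} S.~Satoh, \emph{A note on unknotting numbers of twist-spun knots}, Kobe J. Math. \textbf{21} (2004), 71--82.

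\bibitem{Schubert} H.~Schubert, \emph{Knoten mit zwei Br\"ucken}, Math. Z. \textbf{65} (1956), 133--170.

\bibitem{Yasuda21} J.~Yasuda, \emph{A plat form presentation for surface-links}, arXiv:2105.08634.

\bibitem{Yasuda25} J.~Yasuda, \emph{On the classification of 2-plat 2-knots}, arXiv:2506.15401.

\bibitem{Zeeman} E.~C. Zeeman, \emph{Twisting spun knots}, Trans. Amer. Math. Soc. \textbf{115} (1965), 471--495.

\end{thebibliography}

\end{document}
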